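\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Probability density of finite-time Lyapunov exponents at and below the Ulam point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic probability density of finite-time Lyapunov exponents is determined, in total variation, for almost every chaotic parameter of the logistic map. At the Ulam point, the spikes in the density of $n$-step exponents are described by a Hurwitz zeta function. The distance to the known cusp-shaped limit decays as $2^{-n/2}$, with an explicit prefactor. This behavior is shown to be isolated: no other parameter with an invariant density has fluctuations confined to the scale $1/n$. At every Collet--Eckmann parameter below the Ulam point, crises included, the variance decays as $1/n$ and the density itself converges to a Gaussian. Corrections are derived to all orders in $n^{-1/2}$.
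\end{abstract}

\maketitle

\section*{Introduction}

The Lyapunov exponent (LE) $\lambda_\infty$ of a chaotic map is an average over an infinite trajectory. A computation that stops after $n$ steps returns instead a finite-time exponent $\lambda_n$, which varies with the initial condition \cite{ott}. The probability density function (PDF) of $\lambda_n$ tells how reliable this estimate is, and it governs phenomena such as the loss of shadowing \cite{dawson}.

For the logistic map at the Ulam point the fluctuations are anomalous. Theiler and Smith found that the variance decays as $1/n^2$ \cite{ts}. Prasad and Ramaswamy observed a PDF with a cusp and many spikes, and reported the same shape at the widening crises of the logistic map \cite{pram}. Anteneodo obtained the exact variance and, by smoothing out the spikes, the asymptotic PDF of $n(\lambda_n-\lambda_\infty)$ \cite{ante},
\begin{equation}\label{cusp}
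P_\infty(y)=\frac{2}{\pi^2}\ln\coth\frac{|y|}{2}.
\end{equation}
Large deviations were later studied in Ref.~\cite{smith}. Defaveri and Smith explained Eq.~(\ref{cusp}) by noting that the one-step exponents telescope and treating the two ends of the trajectory as independent \cite{ds}. These works leave open how far the true PDF is from (\ref{cusp}), and which other parameters share its behavior.

At other parameters, the available results are limit theorems for probabilities of intervals. The central limit theorem for Collet--Eckmann maps goes back to Keller and Nowicki and to Young \cite{kn}. Gou\"ezel proved Berry--Esseen and local limit theorems for H\"older observables of nonuniformly expanding maps \cite{gouezel}. Fernando and Liverani developed Edgeworth expansions for weakly dependent sums \cite{fl}, and Drach \emph{et al.} treated the exponents of periodic orbits of expanding circle maps \cite{drach}. Such theorems do not imply convergence of the PDF, which has divergences on ever finer scales. They also require nondegeneracy conditions, which fail at the Ulam point.

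This work deals with the unsmoothed PDF. We begin at the Ulam point, where we compute the spike correction to (\ref{cusp}) and the exact rate of convergence [Eqs.~(\ref{ulam}) and (\ref{rate})]. We then show that the scale $1/n$ occurs at no other parameter with an invariant density [Eq.~(\ref{spread})], so the cusp seen at crises cannot persist. Finally, for every Collet--Eckmann parameter below the Ulam point, we derive a complete asymptotic expansion of the PDF around a Gaussian [Eq.~(\ref{edge})]. All errors are bounded in total variation, and no nondegeneracy condition is assumed.

\section*{Finite-time Lyapunov exponents}

Let $f(x)=\mu x(1-x)$ on $[0,1]$, with $0<\mu\le4$, and $x_j=f^j(x_0)$. Then
\begin{equation}
n\lambda_n=S_n(x_0)\equiv\sum_{j=0}^{n-1}\ln|f'(x_j)|=\ln|(f^n)'(x_0)|.
\end{equation}
A parameter is \emph{stochastic} if $f$ has an invariant probability density. This density is then unique, and $\lambda_\infty$ is positive \cite{bl}. We always draw $x_0$ from it, so that $\langle\lambda_n\rangle=\lambda_\infty$.

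A parameter is \emph{Collet--Eckmann} (CE) if $|(f^n)'(\mu/4)|$ grows exponentially. CE parameters are stochastic and have positive measure, and almost every parameter without an attracting cycle is CE \cite{am}. They include all those at which the critical orbit lands on a repelling cycle, such as the Ulam point $\mu=4$, the band mergings and the widening crises.

We write $\tilde\lambda_n=n(\lambda_n-\lambda_\infty)$, denote its PDF by $P_n(y)$, and set $\varphi_n(k)=\langle e^{ik\tilde\lambda_n}\rangle$. Each local maximum of $S_n$ inside the attractor makes $P_n$ diverge, so uniform approximation is not the appropriate goal. We use the norm $\|g\|_1=\int|g|$, which bounds the total error of a histogram whatever its bins.

Below, $C$ and $c$ are positive constants that may change from line to line. They may depend on $\mu$ and on the quantities $\delta$ and $r$ introduced later, but never on $n$, $k$ or $y$. The total variation of a function $g$ is written ${\rm V}(g)$.

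\section*{PDF of finite-time exponents at the Ulam point}

For $\mu=4$, the substitution $x_0=\sin^2(\theta/2)$ gives \cite{ante}
\begin{equation}
\tilde\lambda_n=\ln|\sin N\theta|-\ln\sin\theta,\qquad N=2^n,
\end{equation}
where by symmetry $\theta$ can be taken uniform on $(0,\pi/2)$. The graph consists of $N/2$ arcs of width $\Delta=\pi/N$, centered at $\theta_j=(j+\frac12)\Delta$, $0\le j<N/2$. The calculation of Ref.~\cite{ante} amounts to freezing the slow term on each arc and then replacing a sum by an integral. We examine these two steps in turn.

On arc $j$ put $\theta=\theta_j+u/N$, with $|u|<\pi/2$. Then $\tilde\lambda_n=H_1(u)-\ln\sin\theta_j$, where
\[
H_s(u)=\ln\cos u-s\,q(u),\qquad q(u)=\ln\frac{\sin(\theta_j+u/N)}{\sin\theta_j}.
\]
Freezing means replacing $H_1$ by $H_0$. For $j\ge2$ and $\epsilon=1/j$ we have $q(0)=0$ and $|q'|,|q''|\le\epsilon$. On the set $I=\{2\epsilon<|u|<\pi/2\}$ it follows that $|H_s'|\ge\frac12|\tan u|$ and $|q/H_s'|\le2\epsilon$, for $0\le s\le1$. Moreover,
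\[
\left(\frac{q}{H_s'}\right)'=\frac{(q-q'\sin u\cos u)\sec^2u+s(qq''-q'^2)}{H_s'^2}.
\]
Taylor's formula gives $|q-q'\sin u\cos u|\le C\epsilon u^2$. The derivative above is therefore at most $C(\epsilon+\epsilon^2/u^2)$ in modulus, and its absolute integral over $I$ is at most $C\epsilon$. For a smooth, compactly supported test function with $|\chi|\le1$, integration by parts yields
\[
\left|\frac{d}{ds}\int_I\chi(H_s)\,du\right|=\left|\int_I[\chi(H_s)]'\,\frac{q}{H_s'}\,du\right|\le C\epsilon .
\]
The complement of $I$ has length $4\epsilon$. Hence freezing changes the conditional PDF of arc $j$ by at most $C/j$ in norm. For $j=0,1$ the change is at most 2.

Each arc has probability $2/N$, and the PDF of $H_0$ at $v<0$ is $(2/\pi)e^v(1-e^{2v})^{-1/2}$. Summing over the arcs, we get
\begin{equation}\label{frozen}
\|P_n-\bar P_n\|_1\le\frac{Cn}{N},\qquad \bar P_n(y)=\frac{4\Delta}{\pi^2}\sum_jG(\theta_j),
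\end{equation}
where
\[
G(\theta)=\frac{e^y\sin\theta}{\sqrt{1-e^{2y}\sin^2\theta}}
\]
if $e^y\sin\theta<1$, and $G=0$ otherwise. The substitution $v=\cos\theta$ shows that $(4/\pi^2)\int_0^{\pi/2}G\,d\theta=P_\infty(y)$. Thus $\bar P_n-P_\infty$ is the error of a midpoint rule. For a function $g$ of bounded variation, such an error is at most $\Delta{\rm V}(g)$. There are two cases.

(I) For $y<0$, $G$ is monotone and ${\rm V}(G)=e^y(1-e^{2y})^{-1/2}$. This is integrable over $y<0$, so the region contributes $O(1/N)$ to $\|\bar P_n-P_\infty\|_1$.

(II) For $y>0$, $G$ diverges at $\theta_*=\arcsin e^{-y}$. We subtract the singularity, as in Navot's extension of the Euler--Maclaurin formula \cite{navot}, but we need bounds uniform in $y$. With $v=\theta_*-\theta\in(0,\theta_*)$,
\[
G=\frac{g(v)}{\sqrt v},\qquad g(v)=\frac{\sin(\theta_*-v)}{\sqrt{\sin(2\theta_*-v)}}\sqrt{\frac{v}{\sin v}},\qquad g(0)=\sqrt{\frac{\tan\theta_*}{2}}.
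\]
Since
\[
\sin(2\theta_*-v)\ge\sin\theta_*\cos(\theta_*-v)\ge\frac2\pi\sin\theta_*\,(\cos\theta_*+v),
\]
differentiation gives $|g'(v)|\le C(\sin\theta_*)^{-1/2}(\cos\theta_*+v)^{-3/2}$.

The regular part $[g(v)-g(0)]/\sqrt v$ vanishes at $v=0$. Writing $g(v)-g(0)=\int_0^vg'$ and exchanging integrals, we see that its variation is at most
\[
2\int_0^{\theta_*}\frac{|g'(v)|}{\sqrt v}\,dv\le\frac{C}{\sqrt{\sin\theta_*}\,\cos\theta_*}\sqrt{\frac{\theta_*}{\cos\theta_*+\theta_*}}\le\frac{C}{\cos\theta_*}.
\]
Its midpoint error is therefore $O(\Delta/\cos\theta_*)$.

For the singular part $g(0)/\sqrt v$, write $\theta_*=(J+\omega-\frac12)\Delta$, with $J\ge0$ an integer and $0<\omega<1$. This excludes only finitely many $y$. The nodes are $v=(i+\omega)\Delta$, $0\le i<J$, so the midpoint error is
\[
g(0)\sqrt\Delta\left[\sum_{i=0}^{J-1}(i+\omega)^{-1/2}-2\sqrt{J+\omega-\tfrac12}\,\right].
\]
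As $J\to\infty$ the bracket tends to the Hurwitz zeta function $\zeta(\frac12,\omega)$. It differs from this limit by the midpoint error of $x^{-1/2}$ on $[J+\omega-\frac12,\infty)$, which is at most $\sqrt{\Delta/\theta_*}$. Also $g(0)/\sqrt{\theta_*}\le C/\cos\theta_*$. Collecting terms,
\begin{equation}\label{pointwise}
\left|\bar P_n(y)-P_\infty(y)-N^{-1/2}Z_n(y)\right|\le\frac{C}{N\sqrt{1-e^{-2y}}},
\end{equation}
where, with braces denoting the fractional part,
\begin{equation}\label{Z}
Z_n(y)=\left(\frac2\pi\right)^{3/2}(e^{2y}-1)^{-1/4}\,
\zeta\!\left(\frac12,\left\{\frac{2^n}{\pi}\arcsin e^{-y}-\frac12\right\}\right).
\end{equation}
We set $Z_n=0$ for $y<0$.

The right side of (\ref{pointwise}) has integral $O(n/N)$ over $0<y<\ln N$. For $y>\ln N$ we have $\theta_*<\Delta/2$, so $\bar P_n=0$ and $\omega>\frac12$. There $P_\infty\le Ce^{-y}$ and $|Z_n|\le Ce^{-y/2}$, and this range contributes $O(1/N)$. Together with (\ref{frozen}) and case (I), this proves
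\begin{equation}\label{ulam}
\boxed{\;\left\|P_n-P_\infty-2^{-n/2}Z_n\right\|_1\le C\,n\,2^{-n}.\;}
\end{equation}
Since $\zeta(\frac12,\omega)\sim\omega^{-1/2}$ as $\omega\to0$, the function $Z_n$ has $2^{n-1}$ one-sided spikes, the same number as $P_n$.

To find its norm, set $y=-\ln\sin\theta$:
\[
\|Z_n\|_1=\left(\frac2\pi\right)^{3/2}\int_0^{\pi/2}\sqrt{\cot\theta}\;
\left|\zeta\!\left(\tfrac12,\left\{\tfrac\theta\Delta-\tfrac12\right\}\right)\right|d\theta .
\]
We replace $|\zeta|$ by its mean on each period. On $(\Delta,\pi/2)$ the weight is monotone, so this costs at most $C\Delta\sqrt{\cot\Delta}=O(\sqrt\Delta)$. The first period also contributes $O(\sqrt\Delta)$, because the singularities of the two factors lie a distance $\Delta/2$ apart. Using $\int_0^{\pi/2}\sqrt{\cot\theta}\,d\theta=\pi/\sqrt2$, we arrive at
\begin{equation}\label{rate}
\boxed{\;\|P_n-P_\infty\|_1=\frac{2}{\sqrt\pi}\left[\int_0^1\left|\zeta\left(\tfrac12,\omega\right)\right|d\omega\right]2^{-n/2}+O(n2^{-n}).\;}
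\end{equation}
The unsmoothed PDF thus converges to (\ref{cusp}), though much more slowly than the variance, whose error is of order $2^{-n}$ \cite{ante}.

\section*{Return map below the Ulam point}

From now on $\mu<4$ is stochastic. In place of an exact solution we use a convexity property and a return map.

Let $g$ be a smooth inverse branch of $f^s$, $s\ge1$, on an interval, and let $\psi=\ln|g'|$. The Schwarzian derivative of $g$ is $\psi''-\frac12\psi'^2$. For $s=1$ it equals $\frac38(\mu/4-x)^{-2}\ge\frac38$. The chain rule for Schwarzians only adds positive terms when $s>1$. Therefore
\begin{equation}\label{convex}
\psi''\ge\tfrac38+\tfrac12\psi'^2 .
\end{equation}
In particular $e^{-\psi/2}$ is positive and concave, so $|\psi'|$ is at most 2 divided by the distance to the ends of the interval.

We rely on the following published result. For a stochastic parameter there is an open interval $\hat Y$, partitioned up to a null set into at least two subintervals, each mapped diffeomorphically onto $\hat Y$ by an iterate $f^{\hat R}$. All iterates of the resulting map $\hat F$ have uniformly bounded distortion, and $\hat R$ is Lebesgue integrable \cite{bruin}. For a CE parameter the construction can be made so that the measure of $\{\hat R>j\}$ decays exponentially (Ref.~\cite{blvs}, Proposition 4.1 and Lemma 4.3). For an attractor with several bands, this is applied to the return map of the central band.

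Passing to $\hat F^2$ if necessary, choose one of the subintervals, $Y$, whose closure lies in $\hat Y$. Let $F=f^R$ be the first return map of $\hat F$ to $Y$. By bounded distortion, the number of $\hat F$-steps in a return has a geometric tail, and the law of each $\hat R$ given the previous steps is at most a constant times its Lebesgue law. Hence $R$ is integrable. In the CE case $R$ has an exponential tail: if $R>j$, then either more than $\epsilon j$ steps are needed or the first $\epsilon j$ steps take longer than $j$, and both events are exponentially unlikely for small $\epsilon$.

The map $F$ has infinitely many inverse branches $h_a:Y\to Y_a$, with return times $R_a$. For a word ${\bf a}=a_1\cdots a_l$, let $h_{\bf a}:Y\to Y_{\bf a}$ be the composite branch, $R_{\bf a}$ its total time, and $\psi_{\bf a}=\ln|h_{\bf a}'|$. We also need the partial branches $h_{a,s}=f^{R_a-s}\circ h_a$, $1\le s\le R_a$. All these maps extend to $\hat Y$, so by (\ref{convex}) the functions $\psi_{\bf a}'$ and $(\ln|h_{a,s}'|)'$ are uniformly bounded on $Y$. Bounded distortion also makes $|h_{\bf a}'|$ decay geometrically with $l$.

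By the standard theory of such maps \cite{bv,hh}, $F$ preserves a probability $dm=\rho\,dx$, with $\rho$ Lipschitz and bounded away from zero. The weights $w_{\bf a}=|h_{\bf a}'|\,(\rho\circ h_{\bf a})/\rho$ sum to 1 over the words of length $l$, and $\sum w_{\bf a}\,u\circ h_{\bf a}$ converges exponentially fast to $\int u\,dm$ in the Lipschitz norm. We fix $K\ge1$ and $\vartheta<1$ such that this convergence has rate $\vartheta^l$ and
\begin{equation}\label{dist}
|h_{\bf a}'|\le K\vartheta^l,\quad |\psi_{\bf a}'|\le K,\quad |(\ln w_{\bf a})'|\le K,\quad w_{\bf a}\le K\,m(Y_{\bf a}).
\end{equation}

Let $\bar R=\int R\,dm$, and give each pair $(x,j)$, with $x\in Y$ and $0\le j<R(x)$, the weight $dm(x)/\bar R$. This probability is invariant under the step $(x,j)\mapsto(x,j+1)$, where $(x,R(x))$ is identified with $(F(x),0)$. The point $x_0=f^j(x)$ thus has an invariant density, which by uniqueness is the one defining our averages. We call the time between two returns an excursion.

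It remains to isolate the property that distinguishes $\mu<4$ from $\mu=4$. Choose two branches $a\ne b$ such that $Y_a$ and $Y_b$ have closures inside $Y$, and let $a^l$ denote the word repeating $a$ $l$ times. We claim that, for some interval $U\subset Y$ and some $c_0>0$,
\begin{equation}\label{uni}
|\psi_{a^l}'-\psi_{b^l}'|\ge c_0\quad\text{on }U\text{ for all large }l.
\end{equation}
This is an instance of the rigidity of linear repellers proved by Ji and Xie \cite{jx}. We give a direct proof based on periodic Poincar\'e functions, an idea that goes back to Ritt \cite{ritt}.

The branch $h_a$ has a fixed point $x_a^*\in Y_a$, which is repelling for $f^{R_a}$, with real multiplier $M_a$. There is an entire function $\Psi$, real on the real axis, with $\Psi(0)=x_a^*$, $\Psi'(0)=1$ and $\Psi(M_av)=f^{R_a}(\Psi(v))$ \cite{milnor}. Its local inverse extends to a diffeomorphism $\Phi_a$ on the closure of $Y$, and $h_a^l=\Psi(M_a^{-l}\Phi_a)$. Hence $\psi_{a^l}'\to\Phi_a''/\Phi_a'$ uniformly, and likewise for $b$.

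If (\ref{uni}) failed, the two limits would coincide and $\Phi_b$ would be an affine function of $\Phi_a$. Put $v_b=\Phi_a(x_b^*)$, which is nonzero. Then
\[
f^{R_b}(\Psi(v))=\Psi\bigl(v_b+M_b(v-v_b)\bigr)
\]
on an interval, and therefore for all complex $v$. Computing $f^{R_a+R_b}\circ\Psi$ in the two possible orders shows that $\Psi$ has the nonzero real period $T=(M_a-1)(M_b-1)v_b$.

Let $\Omega$ be the set of complex $v$ for which $\Psi(v)$ has a bounded orbit under $f$. It is closed, and $\Psi$ is bounded on it. It is invariant under complex conjugation, translation by $T$, and multiplication by $M_a^{\pm1}$. It is then invariant under all the translations $T/M_a^l$, so it is a union of horizontal lines.

Because $\mu<4$, the points of $(\mu/4,1]$ have nonreal preimages, and these have bounded orbits. By Picard's theorem one of them equals $\Psi(v_0)$, and $v_0$ cannot be real. Thus $\Omega$ contains all the lines ${\rm Im}\,v=\pm|M_a|^l\,{\rm Im}\,v_0$. The maximum principle on the cylinder $\mathbb C/T\mathbb Z$ now shows that $\Psi$ is bounded, hence constant. This contradiction proves (\ref{uni}).

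\section*{Characteristic function below the Ulam point}

We use the operator renewal method \cite{sarig,gouezel}. On Lipschitz functions on $Y$, define
\begin{equation}
{\cal L}_{z,k}u=\sum_az^{R_a}w_a\,e^{-ik\psi_a}\,u\circ h_a .
\end{equation}
A trajectory segment starting at $(x,j)$ either makes no return, or consists of an initial piece, some complete excursions and a final piece. For $|z|<1$ and real $k$ this gives
\begin{equation}\label{renewal}
\sum_{n\ge0}z^n\langle e^{ikS_n}\rangle=E+\frac1{\bar R}\int B\,(1-{\cal L}_{z,k})^{-1}A\;dm,
\end{equation}
where
\begin{gather*}
A=\sum_aw_a\sum_{s=1}^{R_a}z^s|h_{a,s}'|^{-ik},\qquad B(x)=\sum_{t=0}^{R(x)-1}z^te^{ikS_t(x)},\\
E=\frac1{\bar R}\int\sum_{j+n<R(x)}z^ne^{ikS_n(f^j(x))}\,dm(x).
\end{gather*}

For real $k$ it is convenient to use the norm
\[
\|u\|_{(k)}=\max\left\{\|u\|_\infty,\ \frac{\|u'\|_\infty}{4K(1+|k|)}\right\}.
\]
If $|z|\le1$ and $\|u\|_{(k)}\le1$, term-by-term differentiation and (\ref{dist}) give
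\begin{equation}\label{ly}
\|{\cal L}_{z,k}^lu\|_\infty\le1,\qquad\frac{\|({\cal L}_{z,k}^lu)'\|_\infty}{4K(1+|k|)}\le\frac14+K\vartheta^l .
\end{equation}
In the same way $\|A\|_{(k)}\le C$, while $\int|B|\,dm\le\bar R$.

Within an excursion each term $\ln|f'|$ is at most $\ln4$, and the total is at least $-\ln K$. Any sum of consecutive terms is therefore $O(R)$, despite the logarithmic singularity. In the CE case, it follows that $A$, $B$, $E$ and ${\cal L}_{z,k}$ are analytic for $|z|<e^{2\epsilon}$ and $|{\rm Im}\,k|<2\epsilon$, for some $\epsilon>0$. For real $k$ and $|z|\le e^\epsilon$, the quantities $\|A\|_{(k)}$, $\int|B|\,dm$, $|E|$ and $\|\partial_z{\cal L}_{z,k}\|_{(k)}$ are then bounded uniformly in $k$.

We treat two ranges of $k$ separately.

(I) Let $k$ be real with $|k|\ge\delta$, where $\delta>0$ is arbitrary. We adapt Dolgopyat's cancellation argument \cite{dolgopyat,bv}. Take $|z|\le1$ and $\|u\|_{(k)}\le1$, and abbreviate ${\cal L}={\cal L}_{z,k}$.

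Cover at least half of $U$ by disjoint cells of length $\ell=\ell_0/(1+|k|)$, where $\ell_0=\min\{|U|,1/(2K)\}$. By (\ref{dist}) and (\ref{uni}), for large $l$ the phase $\beta=k(\psi_{a^l}-\psi_{b^l})$ satisfies
\[
c_0|k||x-x'|\le|\beta(x)-\beta(x')|\le1
\]
within a cell. Let an overbar denote the mean over a cell. Since $\cos t\le1-t^2/3$ for $|t|\le1$,
\[
\bigl|\overline{e^{i\beta}}\bigr|^2\le1-\frac{(c_0k\ell)^2}{18}.
\]
Here $|k|\ell\ge\ell_0\delta/(1+\delta)$. So there is $\gamma>0$, independent of $k$ and $l$, such that for all constants $|\xi_1|,|\xi_2|\le1$,
\begin{equation}\label{cancel}
\overline{|\xi_1e^{-i\beta}+\xi_2|}\le\left(2+2\bigl|\overline{e^{i\beta}}\bigr|\right)^{1/2}\le2-2\gamma .
\end{equation}

On a cell, $u\circ h_{a^l}$ and $u\circ h_{b^l}$ vary by at most $4K^2\ell_0\vartheta^l$. Fix $l$ so large that this is below $\gamma/2$, that $K\vartheta^l\le\frac14$, and that (\ref{uni}) holds. By (\ref{cancel}), the function
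\[
\Sigma=\sum_{{\bf a}\in\{a^l,b^l\}}z^{R_{\bf a}}e^{-ik\psi_{\bf a}}\,u\circ h_{\bf a}
\]
then obeys $\overline{|\Sigma|}\le2-\gamma$ on every cell. Let $w_*>0$ be a common lower bound for $w_{a^l}$ and $w_{b^l}$. Separating a weight $w_*$ from each of these two terms of ${\cal L}^lu$ gives
\[
|{\cal L}^lu|\le1-w_*(2-|\Sigma|).
\]
Consequently $\int|{\cal L}^lu|\,dm\le1-2c$, with $0<c<\frac12$.

The function $|{\cal L}^lu|$ has Lipschitz constant at most $C(1+|k|)$. After $l'$ further steps,
\[
|{\cal L}^{l+l'}u|\le{\cal L}_{1,0}^{l'}|{\cal L}^lu|\le1-2c+C(1+|k|)\vartheta^{l'}.
\]
Taking $l'$ of order $\ln(2+|k|)$ and using (\ref{ly}) for the derivative, we get $\|{\cal L}^{l+l'}\|_{(k)}\le1-c$. The lower powers are bounded by (\ref{ly}), so
\begin{equation}\label{resolvent}
\|(1-{\cal L}_{z,k})^{-1}\|_{(k)}\le C\ln(2+|k|),\qquad|z|\le1 .
\end{equation}

This has a consequence at every stochastic parameter. For fixed $k\ne0$, the last term of (\ref{renewal}) is bounded in the unit disk, so its Taylor coefficients tend to zero by Parseval's identity. The $n$th coefficient of $E$ is at most $\bar R^{-1}\int\max(R-n,0)\,dm$, which also tends to zero. Hence $\varphi_n(k)\to0$ for every $k\ne0$.

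Now bound the indicator of $[-L,L]$ by $2[\sin(y/2L)/(y/2L)]^2$, whose Fourier transform is a triangle. By dominated convergence, for every stochastic $\mu<4$ and every $L>0$,
\begin{equation}\label{spread}
\boxed{\;\sup_y{\rm Prob}\bigl(|\tilde\lambda_n-y|\le L\bigr)\le2L\int_{-1/L}^{1/L}|\varphi_n(k)|\,dk\;\longrightarrow\;0.\;}
\end{equation}
Thus $\tilde\lambda_n$ has no limiting distribution, however it is centered, and its variance diverges.

In the CE case more is true. The bound on $\partial_z{\cal L}_{z,k}$ and a Neumann series extend (\ref{resolvent}) to $|z|\le1+c/\ln(2+|k|)$. Cauchy's estimate applied to (\ref{renewal}) then yields
\begin{equation}\label{largek}
|\varphi_n(k)|\le C\ln(2+|k|)\,\exp\left[-\frac{cn}{\ln(2+|k|)}\right],\qquad|k|\ge\delta .
\end{equation}

(II) Let $\mu$ be CE and $k$ be small and complex. Here the usual perturbation method applies \cite{hh}. Let $d$ be the greatest common divisor of the $R_a$, so that ${\cal L}_{z,k}$ depends on $z$ only through $z^d$.

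First take $k=0$. For $|z|<1$ the operator $1-{\cal L}_{z,0}$ is invertible. For $|z|=1$, the bounds (\ref{dist}) give $\|({\cal L}_{z,0}^lu)'\|_\infty\le K\|u\|_\infty+K\vartheta^l\|u'\|_\infty$. The essential spectral radius is then at most $\vartheta$ \cite{hh}, so invertibility fails only if ${\cal L}_{z,0}u=u$ for some $u\ne0$. In that case $|u|\le{\cal L}_{1,0}^l|u|\to\int|u|\,dm$, and $|u|$ is constant. Equality in the triangle inequality forces $z^{R_a}u\circ h_a=u$ for every $a$. Evaluating at the fixed point of $h_a$ gives $z^{R_a}=1$, and hence $z^d=1$.

Near $(z,k)=(1,0)$, ${\cal L}_{z,k}$ has a simple isolated eigenvalue close to 1. Its $z$-derivative at that point is $\bar R\ne0$, so it equals 1 along a unique analytic curve $z(k)$. By compactness, for small $\delta$ and $|k|\le2\delta$, the only singularities of (\ref{renewal}) in a fixed disk of radius greater than 1 are simple poles at $z(k)e^{2\pi ij/d}$. Taking residues, and reducing $\delta$ if necessary, we obtain
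\begin{equation}\label{smallk}
\varphi_n(k)={\cal A}_n(k)\,e^{n\Lambda(k)}+O(e^{-cn}),\qquad|k|\le2\delta .
\end{equation}
Here $\Lambda(k)=-\ln z(k)-ik\lambda_\infty$ and ${\cal A}_n(k)$ are analytic, and ${\cal A}_n$ depends only on $n$ modulo $d$.

By Cauchy's formula, (\ref{smallk}) may be differentiated at $k=0$. From $\varphi_n(0)=1$ and $\varphi_n'(0)=0$ we find ${\cal A}_n(0)=1$ and $\Lambda(0)=\Lambda'(0)={\cal A}_n'(0)=0$. The next two derivatives give
\begin{equation}\label{moments}
\langle\tilde\lambda_n^2\rangle=Dn+O(1),\qquad\langle\tilde\lambda_n^3\rangle=\kappa_3n+O(1),
\end{equation}
with $D=-\Lambda''(0)$ and $\kappa_3=i\Lambda'''(0)$. A bounded variance would contradict (\ref{spread}), so $D>0$.

\section*{PDF of finite-time exponents below the Ulam point}

Let $\mu<4$ be CE. Equation (\ref{largek}) is not integrable over $k$, so we cannot simply invert the Fourier transform. We first use (\ref{convex}) to control the fine structure of $P_n$.

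Condition on the starting level $j$ and on the word ${\bf a}=a_1\cdots a_l$ of the excursions met at times $0,\dots,n$. These data determine the time $s\ge1$ from step $n$ to the next return. The point $x'$ reached at that return has density $\rho w_{\bf a}/m(Y_{\bf a})$, which by (\ref{dist}) is uniformly bounded together with its derivative. Now $x_n=h_{a_l,s}(x')$, where $|h_{a_l,s}'|\ge4^{-s}$ and $(\ln|h_{a_l,s}'|)'$ is bounded. The conditional density $W$ of $x_n$ is therefore supported on an interval and satisfies
\[
\sup W+{\rm V}(W)\le C4^s .
\]

On that interval $x_0=g(x_n)$ for an inverse branch $g$ of $f^n$. Hence $S_n=-\psi(x_n)$, with $\psi''\ge\frac38$ by (\ref{convex}). For any $\eta>0$, the set where $|\psi'|\le\eta$ has length at most $16\eta/3$ and conditional probability at most $C4^s\eta$.

The remainder consists of at most two intervals. On each of them $\psi$ is monotone, and $1/|\psi'|$ is monotone and at most $1/\eta$. Each contributes to the PDF the function $W/|\psi'|$, read in the variable $S_n$, whose variation on the whole line is at most $C4^s/\eta$. A shift by $\tau$ thus changes the conditional PDF by at most $C4^s(\eta+|\tau|/\eta)$ in norm. With $\eta=|\tau|^{1/2}$, the change is at most
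\[
C\min\{1,4^s|\tau|^{1/2}\}\le C\,4^{2\alpha s}|\tau|^\alpha\qquad(0<\alpha\le\tfrac12).
\]
By stationarity, ${\rm Prob}(s=i)=m(R\ge i)/\bar R$ for every $n$, and this decays exponentially in $i$. Choosing $\alpha$ small and averaging, we get, uniformly in $n\ge1$,
\begin{equation}\label{shift}
\|P_n(\cdot+\tau)-P_n\|_1\le C|\tau|^\alpha .
\end{equation}

Next we expand (\ref{smallk}). Put $k=\epsilon t/\sqrt D$ with $\epsilon=n^{-1/2}$, and define polynomials $q_j$ by
\begin{equation}\label{q}
{\cal A}_n\!\left(\frac{\epsilon t}{\sqrt D}\right)\exp\left[\frac1{\epsilon^2}\Lambda\!\left(\frac{\epsilon t}{\sqrt D}\right)+\frac{t^2}2\right]=1+\sum_{j\ge1}\epsilon^jq_j(it),
\end{equation}
where the function ${\cal A}_n$ is held fixed. The exponent is $t^2$ times an analytic function of $\epsilon t$ that vanishes at zero. For $|k|\le\delta$ with $\delta$ small, its modulus is at most $t^2/4$, and its $j$th derivative in $\epsilon$ is $O(|t|^{j+2})$. Truncating (\ref{q}) at order $r$ therefore leaves an error of at most $C\epsilon^{r+1}(1+|t|)^{3r+3}e^{t^2/4}$.

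As in the classical Edgeworth series \cite{feller}, let $Q_j(\xi)$ be obtained from $q_j(it)$ by replacing each power $(it)^p$ with the Hermite polynomial ${\rm He}_p(\xi)$. Set
\begin{equation}
{\cal G}_{n,r}(\xi)=\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\left[1+\sum_{j=1}^rn^{-j/2}Q_j(\xi)\right].
\end{equation}
Its Fourier transform is $e^{-t^2/2}$ times the truncated series. The $Q_j$ depend on $n$ only modulo $d$, and
\[
Q_1(\xi)=\frac{\kappa_3}{6D^{3/2}}\,(\xi^3-3\xi).
\]

Fix $r\ge0$ and a smooth even function $\chi$, equal to 1 near zero and supported in $[-1,1]$. Let $P_n^*$ have Fourier transform $\varphi_n(k)\chi(k/M)$, where $M=n^{(r+1)/(2\alpha)}$. It is the convolution of $P_n$ with a rapidly decaying kernel of unit integral and width $1/M$. By (\ref{shift}),
\begin{equation}\label{smoothing}
\|P_n-P_n^*\|_1\le CM^{-\alpha}=Cn^{-(r+1)/2}.
\end{equation}

Let $g_n(\xi)=\sqrt{Dn}\,P_n^*(\sqrt{Dn}\,\xi)$, and compare it with ${\cal G}_{n,2r+1}$ by Fourier inversion. For $|k|\le\delta$ we use (\ref{smallk}) and the truncation bound at order $2r+1$. For $\delta\le|k|\le M$, Eq.~(\ref{largek}) gives a contribution smaller than any power of $n$. The transform of ${\cal G}_{n,2r+1}$ is exponentially small in $n$ for $|k|\ge\delta$. Hence
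\[
\sup_\xi|g_n(\xi)-{\cal G}_{n,2r+1}(\xi)|\le Cn^{-(r+1)} .
\]

Both functions have bounded first absolute moments, $g_n$ because of (\ref{moments}). Splitting the integral at $|\xi|=L$ gives
\[
\|g_n-{\cal G}_{n,2r+1}\|_1\le CLn^{-(r+1)}+C/L,
\]
which is $O(n^{-(r+1)/2})$ for $L=n^{(r+1)/2}$. The terms of ${\cal G}_{n,2r+1}$ beyond order $r$ obey the same bound. Adding (\ref{smoothing}), we conclude that, for every CE parameter $\mu<4$ and every $r\ge0$,
\begin{equation}\label{edge}
\boxed{\;\int_{-\infty}^\infty\left|\sqrt{Dn}\,P_n(\sqrt{Dn}\,\xi)-{\cal G}_{n,r}(\xi)\right|d\xi\le C\,n^{-(r+1)/2}.\;}
\end{equation}
In particular, the case $r=1$ gives the distance between the rescaled PDF and the standard Gaussian:
\begin{equation}
\sqrt{\frac2\pi}\,\bigl(1+4e^{-3/2}\bigr)\frac{|\kappa_3|}{6D^{3/2}}\;n^{-1/2}+O(n^{-1}).
\end{equation}

\section*{Summary and final remarks}

We have determined the asymptotic PDF of finite-time LEs at every CE parameter of the logistic map, and hence at almost every parameter without an attracting cycle. There are exactly two behaviors.

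At $\mu=4$ the fluctuations are of order $1/n$, and the PDF converges in total variation to Anteneodo's law (\ref{cusp}). The error is of exact order $2^{-n/2}$, and its leading part is the spike profile (\ref{Z}). At every other CE parameter the variance of $\lambda_n$ is $D/n+O(n^{-2})$ with $D>0$, and the PDF has the Gaussian expansion (\ref{edge}). The spikes then contribute less than any power of $1/n$.

The widening crises belong to the second class, although the dynamics on each band is topologically conjugate to the Ulam map. The cusp reported there \cite{pram} can therefore only be a finite-time feature. What singles out $\mu=4$ among chaotic parameters is that no nonreal point has a bounded orbit.

For stochastic parameters that are not CE, which form a null set, we have proved only the spreading property (\ref{spread}). The constants in (\ref{edge}) are not claimed to be uniform in $\mu$, and no closed form for $D$ or $\kappa_3$ is given.

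\end{document}
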